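\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\xx}{\mathbf{x}}

\title[The Erd\H{o}s-Gy\'arf\'as function $f(n,4,5)=\frac56n+O(1)$]
{The Erd\H{o}s-Gy\'arf\'as function $f(n,4,5)=\frac56n+O(1)$ --- and its
exact value for large $n\equiv 7 \pmod{12}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An edge-coloring of $K_n$ is a $(4,5)$-coloring if no four vertices span fewer
than five colors. Bennett, Cushman, Dudek and Pra\l{}at proved that
$\frac56n+o(n)$ colors suffice, and Joos and Mubayi obtained the error term
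$O(n^{1-\delta})$. We reduce the error term to a constant. For all large
$n\equiv7\pmod{12}$ we also determine the minimum number of colors exactly: it
is $(5n+7)/6$. Our colorings are algebraic. We find them over prime fields using
Weil's bound on character sums, and we join them together along the high girth
Steiner systems of Delcourt and Postle.
\end{abstract}

\maketitle

\section{Introduction}

The following variant of the Ramsey problem goes back to Erd\H{o}s and
Shelah~\cite{E75}.

\begin{definition}
Let $p\ge3$ and $2\le q\le\binom p2$. An edge-coloring of $K_n$ is a
\emph{$(p,q)$-coloring} if no $p$ vertices span fewer than $q$ colors. The
Erd\H{o}s-Gy\'arf\'as function $f(n,p,q)$ is the least number of colors in such a
coloring.
\end{definition}

Exact values of this function are scarce, as the smallest cases already show.
Finding $f(n,p,2)$ amounts to finding multicolor Ramsey numbers. The value
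$f(n,3,3)$ is known, being the chromatic index of $K_n$, and trivially
$f(n,4,6)=\binom n2$. Constructions of Mubayi~\cite{M98,M04}, together with a lower
bound from~\cite{EG97}, give
\[
f(n,4,3)=n^{o(1)}\qquad\text{and}\qquad f(n,4,4)=n^{1/2+o(1)}.
\]

This leaves $f(n,4,5)$. Erd\H{o}s and Gy\'arf\'as~\cite{EG97} placed it between
$\frac56(n-1)$ and $n$, and Krop and Krop~\cite{KK13} raised the lower bound to
$\frac56(n-1)+1$. Bennett, Cushman, Dudek and Pra\l{}at~\cite{BCDP} then analyzed a
colored triangle removal process and proved that
\[
f(n,4,5)=\frac56n+o(n).
\]
Joos and Mubayi~\cite{JM} found a much shorter proof based on conflict-free
hypergraph matchings~\cite{DP22,GJKKL}. It gives
\[
f(n,4,5)\le\frac56n+O(n^{1-\delta})
\]
for some small $\delta>0$, and we know of no better upper bound. In both proofs a
random process stops before all edges are colored, and the remaining edges cost a
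polynomial number of extra colors. We show that a bounded number is enough.

\begin{theorem}\label{thm:main}
For all sufficiently large $n$ we have
\[
\frac{5n+2}{6}\le f(n,4,5)\le\frac{5n+62}{6}.
\]
In particular, $f(n,4,5)=\frac56n+O(1)$.
\end{theorem}

We deduce this from an exact result.

\begin{theorem}\label{thm:exact}
For all sufficiently large $n\equiv7\pmod{12}$ we have
\[
f(n,4,5)=\frac{5n+7}{6}.
\]
\end{theorem}

We do not determine the exact value in the other residue classes. For further
asymptotic results on generalized Ramsey numbers obtained from random matchings,
see \cite{BCD,JMS} and the references there.

\subsection{Proof overview}

The lower bound adds a divisibility argument to the counts in~\cite{EG97,KK13}.
For the upper bound we take $n=6v+1$ with $v$ odd, and split all but one of the
vertices into $v$ groups of six. The \emph{first phase} colors the edges between
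different groups with exactly $5v$ colors. We call the result a frame. The
\emph{second phase} colors the other edges using copies of one explicit coloring
of $K_7$, at the price of two more colors.

As in~\cite{BCDP}, the coloring is built from two-colored triangles, and special
colors are kept away from each vertex. Here every vertex of a frame has just one
special color. The main difficulty is to avoid two-colored $4$-cycles, and we do
this in two steps.

When $v$ is a suitable prime, we generate a frame from boundedly many triangles
by affine maps. This is Wilson's cyclotomic method~\cite{W72a}. A two-colored
$4$-cycle would force four cubic polynomials to take values in the same cyclotomic
class, and we use their factorizations and Weil's bound to prevent this. This step
already yields the value in Theorem~\ref{thm:exact} for infinitely many $n$.

For general $v$ we place frames of prime order on the lines of a linear space, in
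the spirit of Wilson's theory of pairwise balanced designs~\cite{W72b}. A new
two-colored $4$-cycle would give four lines that meet in six points. The theorem of
Delcourt and Postle stated below lets us exclude such configurations.

\subsection{Tools}

The first tool is a standard consequence of Weil's bound. Statements of this kind
are widely used in design theory; see Buratti and Pasotti~\cite{BP09}.

\begin{lemma}\label{lem:weil}
Let $M\ge2$, and let $F_1,\dots,F_r\in\Z[x_1,\dots,x_s]$ be nonconstant,
irreducible over $\mathbb Q$ and pairwise nonproportional. For every sufficiently
large prime $q\equiv1\pmod M$, every surjective homomorphism
$\chi:\F_q^*\to\Z_M$ and all $\gamma_1,\dots,\gamma_r\in\Z_M$, there is
$\xx\in\F_q^s$ such that $F_i(\xx)\ne0$ and $\chi(F_i(\xx))=\gamma_i$ for all $i$.
\end{lemma}

\begin{proof}
Let $\omega$ be a primitive complex $M$th root of unity and let
$\theta=\omega^{\chi}$, with $\theta(0)=0$. Weil's bound
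\cite[Theorem~5.41]{LN} states that $|\sum_t\theta(G(t))|\le(\deg G-1)\sqrt q$
for every $G\in\F_q[t]$ that is not a constant multiple of an $M$th power.

The product $\prod F_i$ is squarefree. Hence its restriction to a suitable line
$\mathbf a+t\mathbf b$, with $\mathbf a,\mathbf b\in\Z^s$, has the same degree and
no repeated root. This remains true modulo all large primes. Let $G_i$ be the
restriction of $F_i$. The number of suitable $t\in\F_q$ is
\[
M^{-r}\sum_{0\le m_1,\dots,m_r<M}\omega^{-\sum m_i\gamma_i}
\sum_t\theta\Big(\prod_iG_i(t)^{m_i}\Big)+O(1)=M^{-r}q+O(\sqrt q)>0.\qedhere
\]
\end{proof}

A \emph{linear space} is a finite set of points with a family of subsets of size
at least two, called lines, such that any two points lie on exactly one line. It
is an $S(2,K,v)$ if it has $v$ points and all lines have size $K$. A \emph{Pasch
configuration} consists of four pairwise intersecting lines, no three of which
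have a common point. A linear space without one is \emph{Pasch-free}.

The second tool is the case $r=2$, $g=5$ of the high girth existence theorem.

\begin{theorem}[Delcourt and Postle {\cite[Theorem~1.6]{DP24}}]\label{thm:DP}
Fix $K\ge3$. For all sufficiently large $v$ with $(K-1)\mid(v-1)$ and
$\binom K2\mid\binom v2$, there is an $S(2,K,v)$ in which any four lines cover more
than $4K-6$ points.
\end{theorem}

A Pasch configuration covers exactly $4K-6$ points, so these systems are
Pasch-free. We will only need $v\equiv1$ or $K\pmod{K(K-1)}$. We use Pasch-freeness
in the following form.

\begin{fact}\label{fact:pasch}
Let $x_{ij}=x_{ji}$, for $1\le i<j\le4$, be points of a Pasch-free linear space.
Suppose that for each $i$ the three points $x_{ij}$ with $j\ne i$ are distinct and
lie on a line $L_i$. Then $L_1=L_2=L_3=L_4$.
\end{fact}

\begin{proof}
If the four lines were distinct, they would form a Pasch configuration. So
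$L_i=L_j$ for some $i\ne j$. Each other $L_k$ contains the two points $x_{ik}$ and
$x_{jk}$ of this line, and therefore equals it.
\end{proof}

\subsection{Organization of the paper}

Section~\ref{sec:coloring} proves the lower bound and describes both phases.
Section~\ref{sec:starters} lists the triangles that generate our frames, and
Section~\ref{sec:good} states the conditions that their coordinates must satisfy.
Sections~\ref{sec:helpers} and~\ref{sec:exist} show that these conditions can be
met. We obtain frames of prime order in Section~\ref{sec:prime} and of all large odd
orders in Section~\ref{sec:odd}. Section~\ref{sec:finish} completes the proofs of
Theorems~\ref{thm:main} and~\ref{thm:exact}.

\section{The coloring}\label{sec:coloring}

We begin with the lower bound, since it dictates the shape of the construction. A
\emph{cherry} is a monochromatic path $u'uu''$. It has \emph{center} $u$,
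\emph{leaves} $u',u''$, \emph{legs} $uu',uu''$ and \emph{base} $u'u''$. A vertex
\emph{meets} the colors of its incident edges and \emph{misses} all other colors.

\begin{theorem}\label{thm:lower}
For $n\ge8$ we have $f(n,4,5)\ge(5n+2)/6$.
\end{theorem}

\begin{proof}
Take a $(4,5)$-coloring with $m$ colors. We may assume $m\le n-2$, because
$n-1\ge(5n+2)/6$. No color occurs three times on four vertices, so every
monochromatic component with an edge is a single edge or a cherry. If $u'uu''$ is a
cherry and $w$ is another vertex, then $u'u''$, $wu$, $wu'$ and $wu''$ have four
different colors. Hence the base of a cherry is a single-edge component, it is the
base of no other cherry, and its color is missed by the center.

Let $x_0$ count the pairs consisting of a vertex and a color that it misses. Let
$x_1$ count the single-edge components and $x_2$ the cherries, so that $x_1\ge x_2$.
As in~\cite{EG97}, we have $x_0+2x_1+3x_2=mn$ and $x_1+2x_2=\binom n2$. Therefore
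\begin{equation}\label{eq:count}
6mn=5n(n-1)+6x_0+2(x_1-x_2).
\end{equation}
Since $m\le n-2$, every vertex is the center of a cherry and so misses a color.
Thus $x_0\ge n$ and $6m\ge5n+1$, which is the bound of~\cite{KK13}.

Suppose that $6m=5n+1$, and write $n=6d+1$ and $m=5d+1$. Then every vertex misses
exactly one color, and every single-edge component is a base. Each vertex meets $5d$
colors on $6d$ edges. It is therefore the center of exactly $d$ cherries, whose
bases all have the color that it misses. A color missed by $j$ vertices thus has
exactly $jd$ single-edge components, and its cherries cover the other
$6d+1-j(2d+1)$ vertices. This number is a nonnegative multiple of $3$, so $j\le2$
and $j(2d+1)\equiv1\pmod3$. These conditions determine $j$. Hence $j$ is the same
for all colors and $n=jm$, which is impossible as $m<n<2m$.
\end{proof}

By~\eqref{eq:count}, a coloring with $\frac56n+O(1)$ colors has all but $O(n)$ of
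its edges in two-colored triangles, and its vertices miss $O(1)$ colors on average.
We will certify our coloring with the next lemma, whose conditions are essentially
those used in~\cite{BCDP,JM}. A $4$-cycle is \emph{alternating} if each of its edges
has the same color as the opposite edge.

\begin{lemma}\label{lem:criterion}
An edge-coloring of $K_n$ with the following properties is a $(4,5)$-coloring.
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item\label{C1} Every monochromatic component with an edge is a single edge or a
cherry.
\item\label{C2} The triangles spanned by different cherries are edge-disjoint.
\item\label{C3} The base of each cherry is a single-edge component, and the center
misses its color.
\item\label{C4} There is no alternating $4$-cycle.
\end{enumerate}
\end{lemma}

\begin{proof}
By \ref{C1}, a $K_4$ with at most four colors contains two monochromatic pairs of
edges in different colors. By \ref{C4} one pair is a cherry $u'uu''$. The other pair
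avoids $u'u''$ by \ref{C3}. So it is a cherry centered at the fourth vertex,
contrary to \ref{C2}.
\end{proof}

\subsection{First phase}

Let $I=\{0,1,\dots,5\}$ and $\Gamma=\{c_0,c_1,k_0,k_1,k_2\}$. Given a finite set
$X$, we use the vertex set $X\times I$ and the color set $X\times\Gamma$. The first
coordinate of a vertex or color is its \emph{position}, and the second is its
\emph{type}. The \emph{special color} of the vertex $(x,i)$ is $(x,c_{i\bmod2})$.
An edge is \emph{crossing} if its ends have different positions.

\begin{definition}
A \emph{frame} on $X$, of \emph{order} $|X|$, is a coloring of all crossing edges
with the following properties.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{F1} The crossing edges are partitioned into triangles, each consisting
of a cherry and a base that has the special color of the center. No vertex meets
the same color in two of these triangles.
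\item\label{F2} The two ends and the color of an edge have three different
positions. We call this set of positions the \emph{trace} of the edge. Different
edges have different traces.
\item\label{F3} There is no alternating $4$-cycle.
\item\label{F4} There is no path $v_1v_2v_3v_4$ on four distinct vertices in which
$v_1v_2$ and $v_3v_4$ have the same color, while $v_1$, $v_4$ and the color of
$v_2v_3$ have the same position.
\end{enumerate}
\end{definition}

By \ref{F2}, every vertex of a frame misses the five colors at its own position.
The name is borrowed from the frames of design theory~\cite{S87}, in which each class
likewise avoids one group. Sections~\ref{sec:starters}--\ref{sec:odd} prove the
following.

\begin{prop}\label{prop:frames}
There is a frame of every sufficiently large odd order.
\end{prop}

\subsection{Second phase}\label{sec:second}

Let $\psi$ be the following coloring of the complete graph on $I\cup\{\infty\}$,
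with colors from $\Gamma\cup\{h_0,h_1\}$.
\[
\begin{array}{c|l|l}
\text{color}&\text{edges}&\text{vertex sets of pairs of disjoint edges}\\ \hline
c_0&35,\ 1\infty&135\infty\\
c_1&02,\ 4\infty&024\infty\\
k_0&01,\ 0\infty,\ 23,\ 45&0123,\ 0145,\ 2345,\ 023\infty,\ 045\infty\\
k_1&34,\ 3\infty,\ 05,\ 12&0125,\ 0345,\ 1234,\ 035\infty,\ 123\infty\\
k_2&2\infty,\ 5\infty,\ 14&124\infty,\ 145\infty\\
h_0&04,\ 13,\ 25&0134,\ 0245,\ 1235\\
h_1&03,\ 15,\ 24&0135,\ 0234,\ 1245
\end{array}
\]
Each $i\in I$ misses $c_{i\bmod2}$, and $\infty$ misses $h_0$ and $h_1$. There are
three cherries, with centers $0,3,\infty$ and bases $1\infty,4\infty,25$ of colors
$c_0,c_1,h_0$. So $\psi$ satisfies \ref{C1}--\ref{C3}. It satisfies \ref{C4} because
no set appears twice in the last column.

Given a frame on $X$, we add one vertex $\infty$ and two colors $h_0,h_1$. For each
$x\in X$ put $V_x=\{x\}\times I$. We color the edges inside $V_x\cup\{\infty\}$ by a
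copy of $\psi$ in which each $\gamma\in\Gamma$ is replaced by $(x,\gamma)$. This
colors $K_{6|X|+1}$ with $5|X|+2$ colors. We show in Section~\ref{sec:finish} that it
is a $(4,5)$-coloring.

\section{System of starters}\label{sec:starters}

Fix an integer $\ell\ge2$. A \emph{starter} is a triangle consisting of a cherry and
its base, in which the vertices and colors have types but their positions are
indeterminates. Each starter has four indeterminates of its own: $u$ for the center,
$u'$ and $u''$ for the leaves, and $z$ for the color of the legs. The legs have color
type $k_0$, $k_1$ or $k_2$. The base has the special color of the center, whose
position is $u$.

By a \emph{difference} we mean a difference of two distinct indeterminates of the
same starter. Up to sign, each starter has six. We assign to each difference a
\emph{class} in $\Z_{2\ell}$, with the convention that changing the sign adds $\ell$
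to the class.

An \emph{arc} is an edge of a starter together with a direction, and $\bar e$ is the
reverse of the arc $e$. If the tail, head and color of $e$ have positions $s$, $t$
and $w$, we put
\[
\alpha_e=s-w,\qquad\beta_e=t-w,\qquad\delta_e=\beta_e-\alpha_e=t-s.
\]
The \emph{slot} of $e$ consists of the type of its tail, the type of its head and the
class of $\delta_e$. An \emph{incidence} is a vertex of a starter together with a
color that it meets there, so each starter has five. Its \emph{slot} consists of the
type of the vertex, the type of the color, and the class of the position of the
vertex minus the position of the color.

\begin{lemma}\label{lem:starters}
There is a system of $12\ell$ starters, with classes, such that
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item\label{S1} each element of $I\times I\times\Z_{2\ell}$ is the slot of exactly
one arc,
\item\label{S2} each element of $I\times\Gamma\times\Z_{2\ell}$ is the slot of
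exactly one incidence, and
\item\label{S3} in every starter the type of the center differs from the types of
both leaves.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $a_j=2j$ and $b_j=2j+1$ for $j=0,1,2$, and read the subscripts of $a,b,k$
modulo $3$. For each $r\in\{0,\dots,\ell-1\}$ we take a batch of twelve starters,
depending on parameters $\sigma\in\Z_3$ and $\eta\in\{1,-1\}$. For each $j\in\Z_3$ the
batch contains the four starters below, all with legs of color type $k_{j+\sigma}$.
\[
\begin{array}{ccc|ccc}
\multicolumn{3}{c|}{\text{types}}&\multicolumn{3}{c}{\text{classes}}\\
u&u'&u''&u'-u&u''-u&u''-u'\\ \hline
a_j&a_{j+\eta}&a_{j+\eta}&r&r+\ell&r\\
a_j&b_j&b_j&r&r+\ell&r\\
b_{j+1}&b_{j+2}&a_j&r&r&r\\
b_{j+1}&b_{j+2}&a_j&r+\ell&r+\ell&r+\ell
\end{array}
\]
Property \ref{S3} is clear. The arcs of the batch have every slot of class $r$ or
$r+\ell$ exactly once. Indeed, the first row accounts for the pairs of $a$-types. The
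second accounts for $\{a_j,b_j\}$ and $\{b_j,b_j\}$. The last two account for
$\{b_{j+1},b_{j+2}\}$, $\{b_{j+1},a_j\}$ and $\{b_{j+2},a_j\}$. This gives \ref{S1}.

In the first two rows, every vertex type occurs as a leaf once with class $r$ and
once with class $r+\ell$ relative to the center. The same holds in the last two rows.
This gives \ref{S2} for the color types $c_0$ and $c_1$.

It remains to choose the parameters and the classes of $u-z$, $u'-z$ and $u''-z$. In
one batch, the color type $k_i$ has four incidences with $a_{i-\sigma}$, two with
$a_{i-\sigma+\eta}$, and two with each $b$-type. Divide the $\ell$ batches into pairs
and at most one triple. In a pair use $(\sigma,\eta)=(1,1),(-1,-1)$, and in a triple
use $(0,1),(1,1),(-1,1)$. Then each $k_i$ has exactly $2\ell$ incidences with each
vertex type. We give these $2\ell$ incidences distinct classes, which completes
\ref{S2}.
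\end{proof}

We fix such a system from now on.

\section{The good point}\label{sec:good}

We want to substitute field elements for the $48\ell$ indeterminates. In this section
we list the conditions that the substitution must satisfy.

For arcs $e,f,g$ define the polynomial
\[
N(e,f,g)=\delta_e\beta_f\beta_g+\alpha_e\alpha_f\delta_g
=\beta_e\beta_f\beta_g-\alpha_e\beta_f\beta_g+\alpha_e\alpha_f\beta_g
-\alpha_e\alpha_f\alpha_g.
\]
For a quadruple of arcs $\ee=(e_1,e_2,e_3,e_4)$, with indices modulo $4$, write
$\alpha_i=\alpha_{e_i}$ and $\beta_i=\beta_{e_i}$, and put
\[
D=\beta_1\beta_2\beta_3\beta_4-\alpha_1\alpha_2\alpha_3\alpha_4,\qquad
N_i=N(e_{i+1},e_{i+2},e_{i+3}).
\]
We call $\ee$ \emph{closed} if, for all $i$, the head of $e_i$ has the same type as
the tail of $e_{i+1}$, and $e_i$ has the same color type as $e_{i+2}$. We call $\ee$
\emph{dangerous} if it is closed, $(e_3,e_4)\ne(e_1,e_2)$, and none of
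$D,N_1,\dots,N_4$ is the zero polynomial.

A \emph{trace triple} lists, in any order, the positions of the two ends and the color
of an edge of a starter. Different edges use different sets of three indeterminates.
For two different trace triples $(x_1,x_2,x_3)$ and $(y_1,y_2,y_3)$ put
\[
R=(x_1-x_3)(y_2-y_3)-(y_1-y_3)(x_2-x_3).
\]
By unique factorization, $R$ is not the zero polynomial.

Let $q\equiv2\ell+1\pmod{4\ell}$ be prime, and fix a surjective homomorphism
$\chi:\F_q^*\to\Z_{2\ell}$. Since $(q-1)/(2\ell)$ is odd, $\chi(-1)=\ell$. This agrees
with our convention for classes. Let $\nu:\F_q^*\to\Z_\ell$ be $\chi$ reduced modulo
$\ell$, so that $\nu(-1)=0$. We say that $\xx\in\F_q^{48\ell}$ is a \emph{good point}
if the following hold when all polynomials are evaluated at $\xx$.
\begin{enumerate}[label=(\Roman*)]
\item\label{G1} Every difference is nonzero, and $\chi$ maps it to its class.
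\item\label{G2} Every polynomial of the form $N(e,f,g)$, $D$ or $R$, other than the
zero polynomial, takes a nonzero value.
\item\label{G3} For every dangerous quadruple, $\nu(N_1),\dots,\nu(N_4)$ are not all
equal.
\end{enumerate}

\begin{prop}\label{prop:good}
There is a constant $\ell_0$ such that, for each $\ell\ge\ell_0$, a good point exists
for every sufficiently large prime $q\equiv2\ell+1\pmod{4\ell}$.
\end{prop}

\section{Some helpful facts about the polynomials}\label{sec:helpers}

In this section all polynomials are over $\mathbb Q$. Put $\rho_e=\alpha_e/\beta_e$,
so that $\rho_{\bar e}=1/\rho_e$. The three edges of a starter, suitably directed,
have the ratios
\[
\frac{u-z}{u'-z},\qquad\frac{u-z}{u''-z},\qquad\frac{u'-u}{u''-u}.
\]
Each denominator occurs in just one of them. Hence the ratios of distinct edges, over
all starters, are multiplicatively independent modulo constants.

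\subsection{Vanishing}

\begin{claim}\label{claim:zero}
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{zero:D} $D$ is the zero polynomial if and only if $\ee$ splits into two
pairs of mutually reverse arcs.
\item\label{zero:N} If $N(e,f,g)$ is the zero polynomial, then $e,f,g$ lie on the
three different edges of one starter, and both the tail of $e$ and the head of $g$ are
its center.
\end{enumerate}
\end{claim}

\begin{proof}
Part~\ref{zero:D} holds because $D=0$ means
$\rho_{e_1}\rho_{e_2}\rho_{e_3}\rho_{e_4}=1$.

For part~\ref{zero:N}, suppose that
$\delta_e\beta_f\beta_g=-\alpha_e\alpha_f\delta_g$. If $g=\bar e$ this gives
$\alpha_f=\beta_f$, and if $g=e$ it gives $\rho_e\rho_f=-1$. Both are impossible, so
$\delta_e\ne\pm\delta_g$. The forms $\alpha,\beta,\delta$ of a single arc are pairwise
nonproportional. Unique factorization now gives
\[
\delta_e=\pm\alpha_f,\qquad\delta_g=\pm\beta_f,\qquad\beta_g=\pm\alpha_e.
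\]
In particular, $\alpha_f$ is a difference of two vertex positions. So $f$ lies on a
base, and $e$ and $g$ lie on the two different legs of that starter. The last equation
then forces $\alpha_e=\beta_g=u-z$.
\end{proof}

\subsection{Separating factors}

A polynomial \emph{involves} a starter if it depends on one of its indeterminates. The
starters \emph{of} $\ee$ are those that contain one of its arcs.

\begin{claim}\label{claim:factor}
Let $\ee$ be dangerous and have at most three starters. Then some irreducible
polynomial $F$, not proportional to a difference, involves every starter of $\ee$ and
divides some but not all of $N_1,\dots,N_4$.
\end{claim}

\begin{proof}
We may rotate $\ee$. We may also reverse it, because
$N(\bar g,\bar f,\bar e)=-N(e,f,g)$. Recall that no $N_i$ is zero.

We use the following observation. Let $\xi,\xi'$ be nonproportional differences of a
starter $Q$, and let $A,B$ be nonzero polynomials that do not involve $Q$. Then
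$(A\xi+B\xi')/\gcd(A,B)$ is irreducible, since it is a linear form in the
indeterminates of $Q$ with coprime coefficients. It involves $Q$, and it depends on
every indeterminate on which $A/B$ depends. We call it the \emph{main factor} of
$A\xi+B\xi'$. This applies to $N(e,f,g)$ in two situations.
\begin{itemize}
\item If $Q$ contains $g$ but neither $e$ nor $f$, take $(\xi,\xi')=(\beta_g,\delta_g)$.
Then
\begin{equation}\label{eq:end}
A=\delta_e\beta_f,\qquad B=\alpha_e\alpha_f,\qquad
\frac AB=\frac{\rho_e^{-1}-1}{\rho_f}.
\end{equation}
\item If $Q$ contains $f$ but neither $e$ nor $g$, take $(\xi,\xi')=(\beta_f,\alpha_f)$.
Then
\begin{equation}\label{eq:middle}
A=\delta_e\beta_g,\qquad B=\alpha_e\delta_g,\qquad
\frac AB=\frac{\rho_e^{-1}-1}{1-\rho_g}.
\end{equation}
\end{itemize}

\medskip\noindent\emph{Three starters.}
Rotate so that $e_1,e_2,e_3$ lie in different starters. Then $A$ and $B$
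in~\eqref{eq:end} are coprime, so $F=N_4=N(e_1,e_2,e_3)$ is irreducible and involves all
three. Some $e_i$ is the only arc of $\ee$ in its starter. Then $N_i$ does not involve
that starter, so $F\nmid N_i$.

\medskip\noindent\emph{Two starters $P$ and $Q$.}
Suppose first that one of them, say $Q$, contains just one arc of $\ee$, say $e_3$. Let
$F$ be the main factor of $N_4$. The ratio in~\eqref{eq:end} is nonconstant, also when
$\rho_f=\rho_e^{\pm1}$. So $F$ involves both starters. It does not divide $N_3$, which
does not involve $Q$.

Suppose next that each starter contains two arcs, and that the two in $P$ lie on
different edges. Rotate so that these are $e_1$ and $e_j$ with $j\in\{2,3\}$, and let $F$
be the main factor of $N_4$. One indeterminate of $P$ occurs in $\rho_{e_1}$ but not in
$\rho_{e_j}$. By \eqref{eq:end} or~\eqref{eq:middle}, $F$ depends on it. Since $N_1$ does
not, $F\nmid N_1$.

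Otherwise $\ee$ uses one edge of $P$ twice and one edge of $Q$ twice. As $D\ne0$, some arc
$e$ is repeated, say in $P$. If $\ee=(e,e,f,f')$, then $A$ and $B$ in~\eqref{eq:end} are
coprime, so $F=N(e,e,f)$ is irreducible. It has degree two in the indeterminates of $P$,
so it does not divide $N(e,f,f')$, which has degree one in them. If $\ee=(e,f,e,f')$, then
$f'=\bar f$ because $\ee$ is dangerous. We have
\[
N(e,f,e)=\delta_e(\alpha_e\alpha_f+\beta_e\beta_f),\qquad
N(f,e,\bar f)=\alpha_f\delta_e\delta_f,
\]
and we take $F=\alpha_e\alpha_f+\beta_e\beta_f$.

\medskip\noindent\emph{One starter.}
Opposite arcs of $\ee$ have the same color type, so both lie on legs or both lie on the
base. If legs and the base alternated, then both ends of a leg would have the type of a
leaf, contrary to \ref{S3}.

Suppose that all four arcs lie on the base. They are not all equal and $D\ne0$, so we may
assume $\ee=(e,e,e,\bar e)$. We have
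\[
N(e,e,e)=\delta_e(\alpha_e^2+\beta_e^2),\qquad N(e,\bar e,e)=2\alpha_e\beta_e\delta_e,
\]
and we take $F=\alpha_e^2+\beta_e^2$.

Suppose that all four arcs lie on legs. By \ref{S3} they point alternately away from and
toward the center. If $e_1\ne e_3$ and $e_2\ne e_4$, then $D=0$. So exactly one pair of
opposite arcs is equal. After reversing and rotating, $\ee=(e,\bar e,e,\bar f)$, where $e$
and $f$ are the two arcs leaving the center. Since $\alpha_e=\alpha_f$, we have
\[
N(\bar e,e,\bar f)=\alpha_e\beta_e(2u-u'-u''),\qquad
N(e,\bar e,e)=2\alpha_e\beta_e\delta_e,
\]
and we take $F=2u-u'-u''$.
\end{proof}

\section{Finding a good point}\label{sec:exist}

We now prove Proposition~\ref{prop:good}. Let $\mc F$ contain, up to sign, the differences
and the nonconstant primitive irreducible factors of the nonzero polynomials in \ref{G2}.
This is a finite set that depends only on $\ell$. Each nonzero polynomial in \ref{G2} is a
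nonzero integer times a product of members of $\mc F$. We take $q$ larger than the absolute
values of these integers, and large enough for Lemma~\ref{lem:weil}.

The lemma lets us prescribe $\chi(F)$ arbitrarily for all $F\in\mc F$, and \ref{G2} then
holds automatically. For each difference we prescribe its class, which gives \ref{G1}. Let
$\mc F'$ consist of the other members of $\mc F$. It remains to choose $\nu(F)$ for
$F\in\mc F'$ so that \ref{G3} holds.

Number the starters $0,\dots,12\ell-1$. For $i<j$ let $\lambda(i,j)$ be the most significant
binary place in which $i$ and $j$ differ. Then $\lambda(i,j)\ne\lambda(j,k)$ whenever
$i<j<k$; this is the Erd\H{o}s--Hajnal coloring of the shift graph~\cite{EH68}. The function
$\lambda$ takes $O(\log\ell)$ values. We choose $\ell_0$ so that, for $\ell\ge\ell_0$, we can
partition $\Z_\ell$ into sets $Z_\lambda$, one for each value, each with more than
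$3\cdot18^4$ elements.

Order $\mc F'$ so that the number of starters involved is nondecreasing. Let $\ee$ be
dangerous with at most three starters. Fix indices $s,t$ such that the polynomial from
Claim~\ref{claim:factor} divides $N_s$ but not $N_t$. Let $F_\ee$ be the last member of
$\mc F'$ that has different multiplicities in $N_s$ and $N_t$. It involves only starters of
$\ee$, and by Claim~\ref{claim:factor} and the ordering it involves all of them. Three
starters have $18$ arcs, so each $F\in\mc F'$ equals $F_\ee$ for at most $18^4$ quadruples
$\ee$.

We choose the values $\nu(F)$ in this order. When we reach $F=F_\ee$, the equation
$\nu(N_s)=\nu(N_t)$ has the form $m\,\nu(F)=\gamma$, where $1\le|m|\le3$ and $\gamma$ is
already determined. It has at most three solutions in $\Z_\ell$. So at most $3\cdot18^4$ values
are forbidden for $\nu(F)$, and we choose a different one. If $F$ involves exactly three
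starters $i<j<k$, we make this choice inside $Z_{\lambda(i,j)}$. This gives \ref{G3} for all
quadruples with at most three starters.

Finally, let $\ee$ have four starters $i<j<k<l$. Each $N_s$ is irreducible and involves three
starters, as in the first case of Claim~\ref{claim:factor}. The product of the three head
positions has coefficient $1$ in $N_s$, so $N_s$ is primitive and is a member of $\mc F'$ up to
sign. One $N_s$ involves $i,j,k$ and another involves $j,k,l$. Their $\nu$-values lie in the
disjoint sets $Z_{\lambda(i,j)}$ and $Z_{\lambda(j,k)}$, so \ref{G3} holds here too. \qed

\section{Frames of prime order}\label{sec:prime}

\begin{prop}\label{prop:prime}
For each $\ell\ge\ell_0$, every sufficiently large prime $q\equiv2\ell+1\pmod{4\ell}$ is the
order of a frame.
\end{prop}

\begin{proof}
Substitute a good point for the indeterminates. Each starter becomes a colored triangle with
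vertices in $\F_q\times I$ and colors in $\F_q\times\Gamma$. We take the images of all starters
under all maps
\[
x\mapsto\mu x+\tau,\qquad\mu\in\ker\chi,\quad\tau\in\F_q,
\]
which act on positions and preserve types. We call $\mu$ the \emph{multiplier}.

\medskip\noindent\emph{Property \ref{F1}.}
The directed crossing edge from $(x,i)$ to $(y,i')$ is an image of an arc $e$ if and only if $e$
has the slot $(i,i',\chi(y-x))$, and in that case the map is unique. So by \ref{S1} our triangles
partition the crossing edges. In the same way, \ref{S2} shows that a vertex and a color with
different positions meet in exactly one triangle. If their positions are equal, they meet in none.

\medskip\noindent\emph{Property \ref{F2}.}
The three positions of an edge are distinct by \ref{G1}. Suppose that two edges have the same
trace. Order its three elements and pull them back along the two maps. This gives two trace
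triples. Affine maps preserve ratios of differences, so if the triples were different then their
polynomial $R$ would vanish at the good point, contrary to \ref{G2}. Hence the triples coincide.
So do the two maps, and therefore the two edges.

\medskip\noindent\emph{Property \ref{F4}.}
Suppose that $v_1v_2v_3v_4$ is such a path. Let its vertices have positions $x,x_2,x_3,x$, and let
the color of $v_1v_2$ and $v_3v_4$ have position $y$. Its three directed edges are images of arcs
$e,f,g$ with multipliers $\mu_e,\mu_f,\mu_g$, and
\[
\mu_e\alpha_e=\mu_g\beta_g=x-y,\qquad
\mu_e\delta_e=\mu_f\alpha_f=x_2-x,\qquad
\mu_f\beta_f=-\mu_g\delta_g=x_3-x.
\]
It follows that $\mu_e\mu_f\mu_gN(e,f,g)=0$. By \ref{G2} and Claim~\ref{claim:zero}\ref{zero:N}, the
vertices $v_1$ and $v_4$ have the same type. Thus $v_1=v_4$, a contradiction.

\medskip\noindent\emph{Property \ref{F3}.}
Suppose that $v_1v_2v_3v_4$ is an alternating $4$-cycle. Let the directed edge $v_iv_{i+1}$ be the
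image of the arc $e_i$ with multiplier $\mu_i$, and let its color have position $z_i$. Then $\ee$ is
closed, $z_1=z_3$ and $z_2=z_4$. Put $\zeta=z_2-z_1$. The position of $v_{i+1}$ equals both
$z_i+\mu_i\beta_i$ and $z_{i+1}+\mu_{i+1}\alpha_{i+1}$, so
\begin{equation}\label{eq:cycle}
\mu_i\beta_i-\mu_{i+1}\alpha_{i+1}=(-1)^{i+1}\zeta\qquad(i=1,2,3,4).
\end{equation}
Multiply these four equations by $\beta_2\beta_3\beta_4$, $\alpha_2\beta_3\beta_4$,
$\alpha_2\alpha_3\beta_4$ and $\alpha_2\alpha_3\alpha_4$, respectively, and add them. The result is
$\mu_1D=\zeta N_1$. By symmetry,
\begin{equation}\label{eq:cramer}
\mu_iD=(-1)^{i+1}\zeta N_i\qquad(i=1,2,3,4).
\end{equation}

Assume first that $D$ is not the zero polynomial. By \ref{G2} and~\eqref{eq:cramer}, $\zeta$ and all
$N_i$ are nonzero, and $\nu(N_i)=\nu(D/\zeta)$ for every $i$. By \ref{G3}, $\ee$ is not dangerous, so
$e_3=e_1$ and $e_4=e_2$. Then $N_3=N_1$, and~\eqref{eq:cramer} gives $\mu_3=\mu_1$. Now $v_1$ and $v_3$
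have the same position and type, a contradiction.

Assume now that $D$ is the zero polynomial. By Claim~\ref{claim:zero}, $\ee$ splits into two pairs of
mutually reverse arcs, and $N_1$ is not the zero polynomial. So \ref{G2} and~\eqref{eq:cramer} give
$\zeta=0$. If $e_{i+1}=\bar e_i$ for some $i$, then~\eqref{eq:cycle} gives $\mu_{i+1}=\mu_i$, and hence
$v_{i+2}=v_i$, which is impossible. Therefore $e_3=\bar e_1$ and $e_4=\bar e_2$. Then
$\beta_4=\alpha_2$, and~\eqref{eq:cycle} gives
\[
\chi(\alpha_1)=\chi(\beta_4)=\chi(\alpha_2)=\chi(\beta_1).
\]
Moreover, the tail of $e_1$, the head of $e_4$, the tail of $e_2$ and the head of $e_1$ all have the same
type. So the two ends of $e_1$, each paired with the color of $e_1$, are different incidences with the same
slot. This contradicts \ref{S2}.
\end{proof}

\section{Frames of odd order}\label{sec:odd}

Let $\mc P$ be the set of primes that are orders of frames. Call a linear space \emph{suitable} if it is
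Pasch-free and the size of every line is in $\mc P$.

\begin{lemma}\label{lem:glue}
If there is a suitable linear space on $X$, then there is a frame on $X$.
\end{lemma}

\begin{proof}
Place a frame on each line. Every crossing edge is colored exactly once, and its trace lies in the line that
colors it. A vertex at position $x$ can meet a color at position $y$ only if $y\ne x$, and only in the frame on
the line through $x$ and $y$. This gives \ref{F1}. Two edges with the same trace belong to the same line, which
gives \ref{F2}. For a path as in \ref{F4}, the trace of the middle edge contains the positions of all four
vertices. So the path would lie in the frame on one line, which is impossible.

Now let $E_1,\dots,E_4$ be the consecutive edges of an alternating $4$-cycle. If $E_i$ and $E_j$ are adjacent,
let $x_{ij}$ be the position of their common vertex. If they are opposite, let $x_{ij}$ be the position of their
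common color. The three points $x_{ij}$ with $j\ne i$ form the trace of $E_i$. By Fact~\ref{fact:pasch}, all four
edges belong to the frame on one line, a contradiction. This gives \ref{F3}.
\end{proof}

Theorem~\ref{thm:DP} supplies suitable spaces for some arithmetic progressions of orders. To reach every large
odd order we blow up a few points, following Wilson's weighting construction~\cite{W72b}. We must check that this
creates no Pasch configuration.

\begin{lemma}\label{lem:blowup}
Let $\mc S$ be a Pasch-free linear space. Replace its points $x$ by disjoint nonempty sets $W_x$. For each line
$L$, let $\mc S_L$ be a Pasch-free linear space on $W_L=\bigcup_{x\in L}W_x$. Suppose that every $W_x$ with
$x\in L$ and $|W_x|>1$ is a line of $\mc S_L$, except that for at most one line $L_0$ the space $\mc S_{L_0}$
instead consists of the single line $W_{L_0}$. Then the lines of all the $\mc S_L$, omitting the sets $W_x$ with
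$x\in L_0$, form a Pasch-free linear space.
\end{lemma}

\begin{proof}
These lines form a linear space that induces $\mc S_L$ on each $W_L$. Let $\pi$ send $W_x$ to $x$. It maps each
new line into a line of $\mc S$. It is injective on each new line other than $W_{L_0}$ and the retained sets
$W_x$, and these exceptional lines are pairwise disjoint.

Suppose that $B_1,\dots,B_4$ form a Pasch configuration, and let $B_i\cap B_j=\{y_{ij}\}$. It suffices to show
that all six points $y_{ij}$ lie in one $W_L$, since they would then give a Pasch configuration in $\mc S_L$. If
$\pi$ is injective on each set $\{y_{ij}:j\ne i\}$, this follows from Fact~\ref{fact:pasch}. Otherwise we may
assume that $\pi(y_{12})=\pi(y_{13})$. Then $B_1$ is exceptional, so $\pi$ is injective on $B_2$, $B_3$ and $B_4$.
The sets $\pi(B_2)$ and $\pi(B_3)$ share the two points $\pi(y_{12})$ and $\pi(y_{23})$, so they lie in one line
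$L$. This line contains the two points $\pi(y_{24})$ and $\pi(y_{34})$, and hence all of $\pi(B_4)$.
\end{proof}

Next we choose two line sizes. Proposition~\ref{prop:prime} and Dirichlet's theorem have the following
consequence.

\begin{fact}\label{fact:primes}
If $m$ is odd and $\gcd(b,m)=1$, then $\mc P$ contains arbitrarily large primes $q$ with $q\equiv b\pmod m$ and
$q\equiv3\pmod4$.
\end{fact}

Indeed, we may take $\ell\ge\ell_0$ to be a prime not dividing $2m$, and require $q\equiv b\pmod m$ and
$q\equiv2\ell+1\pmod{4\ell}$. Use this fact to fix $p_1<p_2$ in $\mc P$, both congruent to $3$ modulo $4$, with
$p_2\equiv-1\pmod{\binom{p_1}2}$. Put $d_i=p_i-1$. Then
\begin{equation}\label{eq:coprime}
\gcd(d_1,d_2)=2,\qquad p_i\nmid d_j\quad\text{for all }i,j\in\{1,2\}.
\end{equation}

\begin{claim}\label{claim:two}
For all $i,j\in\{1,2\}$ there is an integer $\Pi_{ij}$ with the following property. For every sufficiently large
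$w\equiv1\pmod{\Pi_{ij}}$, some suitable space on $w+d_i+d_j$ points has two disjoint lines of sizes $p_i$ and
$p_j$.
\end{claim}

\begin{proof}
Let $m$ be the least common multiple of the odd numbers $\binom{p_i}2$ and $\binom{p_j}2$. By~\eqref{eq:coprime},
the number $1+d_i+d_j=p_i+d_j=p_j+d_i$ is coprime to $m$. Take a large $q\in\mc P$ congruent to it modulo $m$, and
put $K=q-d_i-d_j$. Then $K$ is odd, so $K\equiv1\pmod{2m}$. For $s\in\{i,j\}$, Theorem~\ref{thm:DP} gives a
Pasch-free $S(2,p_s,K)$ and a Pasch-free $S(2,p_s,K+d_s)$.

Let $\Pi_{ij}=K(K-1)$, and take a Pasch-free $S(2,K,w)$. We apply Lemma~\ref{lem:blowup}, replacing two points by
sets of sizes $p_i$ and $p_j$ and all other points by singletons. Let $L_0$ be the line through the two points, so
that $|W_{L_0}|=q\in\mc P$. On every other line through the first point use an $S(2,p_i,K+d_i)$, and on every other
line through the second use an $S(2,p_j,K+d_j)$. Since $w$ is large, two of the remaining lines are disjoint. Use an
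$S(2,p_j,K)$ on one of these two, and an $S(2,p_i,K)$ on all other remaining lines. The resulting space has the
required properties.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:frames}]
Fix a large $K$ that is congruent to $1$ modulo $p_1d_1p_2d_2$ and modulo every $\Pi_{ij}$. By
Theorem~\ref{thm:DP} and Claim~\ref{claim:two}, for all $i,j\in\{1,2\}$ there are suitable spaces
\begin{itemize}
\item on $K$ points,
\item on $K+d_i$ points, with a line of size $p_i$, and
\item on $K+d_i+d_j$ points, with two disjoint lines of sizes $p_i$ and $p_j$.
\end{itemize}
Let $v$ be large and odd. Since $\gcd(d_1,d_2)=2$, there are $0\le r_1,r_2<K(K-1)$ such that
\[
w=v-r_1d_1-r_2d_2\equiv1\pmod{K(K-1)}.
\]
Take a Pasch-free $S(2,K,w)$, and greedily choose $r_1+r_2$ points with no three on a line. This is possible because
$K$ is fixed and $w$ is large. Replace $r_1$ of them by sets of size $p_1$, and the other $r_2$ by sets of size
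$p_2$. Every line contains at most two chosen points, so we can apply Lemma~\ref{lem:blowup} with the spaces listed
above and no exceptional line $L_0$. We obtain a suitable space on $v$ points. Lemma~\ref{lem:glue} turns it into a
frame.
\end{proof}

\section{Finishing the coloring}\label{sec:finish}

Take a frame on $X$ and extend it as in Section~\ref{sec:second}. Note that an edge whose color has position $x$
either lies inside $V_x\cup\{\infty\}$ or is a crossing edge disjoint from $V_x$. An edge of color $h_0$ or $h_1$ lies
inside some $V_x$, and every edge from $\infty$ to $V_x$ has a color at position $x$.

\begin{claim}\label{claim:finish}
The extended coloring is a $(4,5)$-coloring.
\end{claim}

\begin{proof}
We verify the conditions of Lemma~\ref{lem:criterion}. By the remarks above and \ref{F1}, every monochromatic component
with an edge lies in one triangle of the frame or in one copy of $\psi$. This gives \ref{C1} and \ref{C2}, and shows
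that every base is a single-edge component.

The base of a cherry in the frame has the special color of its center. The center misses this color both in the frame
and in its copy of $\psi$. Now consider a cherry in a copy of $\psi$, whose center misses the color of the base within
that copy. If the center is in $V_x$, then it meets colors at position $x$ only in that copy, and the base has such a
color. If the center is $\infty$, then the base has color $h_0$, which $\infty$ misses in every copy. This gives
\ref{C3}.

Suppose that $v_1v_2v_3v_4$ is an alternating $4$-cycle. It lies neither in the frame nor in a single copy of $\psi$.

Assume first that $v_1=\infty$, and let $v_2\in V_x$ and $v_4\in V_y$. Then the color of $v_3v_4$ has position $x$, and
the color of $v_2v_3$ has position $y$. If $x=y$, then $v_3\in V_x$ and the cycle lies in one copy of $\psi$. If
$x\ne y$, then $v_2v_3$ and $v_3v_4$ are crossing edges. Both have the trace consisting of $x$, $y$ and the position of
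$v_3$, contrary to \ref{F2}.

So the cycle avoids $\infty$, and we may assume that $v_1,v_2\in V_x$. If $v_3$ and $v_4$ lie in one set $V_y$, then
$y\ne x$, and the edges $v_2v_3$ and $v_4v_1$ have the same trace, contrary to \ref{F2}. Otherwise $v_3v_4$ is crossing.
Its color is that of $v_1v_2$, so it has position $x$, and hence $v_3,v_4\notin V_x$. Now the path $v_2v_3v_4v_1$
violates \ref{F4}. This gives \ref{C4}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:exact}]
Let $n\equiv7\pmod{12}$ be large, so that $n=6v+1$ with $v$ odd. Proposition~\ref{prop:frames} and
Claim~\ref{claim:finish} give $f(n,4,5)\le5v+2$. Theorem~\ref{thm:lower} gives $f(n,4,5)\ge5v+\frac76$. Hence
$f(n,4,5)=5v+2=(5n+7)/6$, which is Theorem~\ref{thm:exact}.

For an arbitrary large $n$, choose $n'\equiv7\pmod{12}$ with $n\le n'\le n+11$. Deleting vertices from a
$(4,5)$-coloring leaves a $(4,5)$-coloring, so
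\[
f(n,4,5)\le\frac{5n'+7}{6}\le\frac{5n+62}{6}.
\]
Together with Theorem~\ref{thm:lower}, this proves Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCD} P.~Bennett, R.~Cushman and A.~Dudek, \emph{The generalized Ramsey number
$f(n,5,8)=\frac67n+o(n)$}, arXiv:2408.01535.

\bibitem{BCDP} P.~Bennett, R.~Cushman, A.~Dudek and P.~Pra\l{}at, \emph{The Erd\H{o}s-Gy\'arf\'as
function $f(n,4,5)=\frac56n+o(n)$ --- so Gy\'arf\'as was right}, arXiv:2207.02920.

\bibitem{BP09} M.~Buratti and A.~Pasotti, \emph{Combinatorial designs and the theorem of Weil on
multiplicative character sums}, Finite Fields Appl. 15 (2009), 332--344.

\bibitem{DP22} M.~Delcourt and L.~Postle, \emph{Finding an almost perfect matching in a hypergraph
avoiding forbidden submatchings}, arXiv:2204.08981.

\bibitem{DP24} M.~Delcourt and L.~Postle, \emph{Proof of the high girth existence conjecture via
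refined absorption}, arXiv:2402.17856.

\bibitem{E75} P.~Erd\H{o}s, \emph{Problems and results on finite and infinite graphs}, in Recent
Advances in Graph Theory, Academia, Prague, 1975, 183--192.

\bibitem{EG97} P.~Erd\H{o}s and A.~Gy\'arf\'as, \emph{A variant of the classical Ramsey problem},
Combinatorica 17 (1997), 459--467.

\bibitem{EH68} P.~Erd\H{o}s and A.~Hajnal, \emph{On chromatic number of infinite graphs}, in Theory
of Graphs (Tihany, 1966), Academic Press, 1968, 83--98.

\bibitem{GJKKL} S.~Glock, F.~Joos, J.~Kim, M.~K\"uhn and L.~Lichev, \emph{Conflict-free hypergraph
matchings}, J. London Math. Soc. 109 (2024), e12899.

\bibitem{JM} F.~Joos and D.~Mubayi, \emph{Ramsey theory constructions from hypergraph matchings},
arXiv:2208.12563.

\bibitem{JMS} F.~Joos, D.~Mubayi and Z.~Smith, \emph{Conflict-free hypergraph matchings and
coverings}, arXiv:2407.18144.

\bibitem{KK13} E.~Krop and I.~Krop, \emph{Almost-rainbow edge-colorings of some small subgraphs},
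arXiv:0803.0572.

\bibitem{LN} R.~Lidl and H.~Niederreiter, \emph{Finite Fields}, 2nd ed., Cambridge University Press,
1997.

\bibitem{M98} D.~Mubayi, \emph{Edge-coloring cliques with three colors on all $4$-cliques},
Combinatorica 18 (1998), 293--296.

\bibitem{M04} D.~Mubayi, \emph{An explicit construction for a Ramsey problem}, Combinatorica 24
(2004), 313--324.

\bibitem{S87} D.~R.~Stinson, \emph{Frames for Kirkman triple systems}, Discrete Math. 65 (1987),
289--300.

\bibitem{W72a} R.~M.~Wilson, \emph{Cyclotomy and difference families in elementary abelian groups},
J. Number Theory 4 (1972), 17--47.

\bibitem{W72b} R.~M.~Wilson, \emph{An existence theory for pairwise balanced designs I, II},
J. Combin. Theory Ser. A 13 (1972), 220--245 and 246--273.

\end{thebibliography}

\end{document}
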